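\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Rdb}{{\mathbb R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A dichotomy for subdiagonal algebras]{A dichotomy for subdiagonal
algebras in general von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a subdiagonal algebra in an arbitrary von Neumann algebra $M$, and
let $A_0$ be the kernel in $A$ of the conditional expectation. We prove that
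either $A$ is the algebra of a finite nest, or $A_0$ contains a contraction of
spectral radius one. It follows that the largest numerical radius of a
contraction in $A_0$ is $\cos\frac{\pi}{k+1}$, where $k\le\infty$ is the order
of nilpotency of $A_0$. This answers a question which arose in the study of
Bohr's inequality for subdiagonal algebras. We also identify $k$ with the
Pimsner-Popa index of the expectation. If the expectation preserves a
semi-finite trace and $k=\infty$, then the classical $H^\infty$ is
contractively complemented in an ultrapower of $A$. Hence in that setting $A$ is
complemented in $M$, or is isomorphic to a Banach space quotient of a
$C^*$-algebra, if and only if it is the algebra of a finite nest. A completely
bounded version holds for maximal subdiagonal algebras in all $\sigma$-finite
von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

Arveson's {\em subdiagonal algebras} \cite{Arv} are a common generalization of
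two rather different objects: the triangular $k\times k$ matrices, and the
algebra $H^\infty$ of the disk. Much of their theory, surveyed in
\cite{BLsurv}, treats the two alike. They are told apart by the ideal $A_0$ of
elements with zero diagonal. This ideal is nilpotent in the first example, while
in the second it contains the unitary $z$. Two numbers record the difference.
One is the order of nilpotency $k(A)$, the least $k$ such that every product of
$k$ elements of $A_0$ vanishes (with $k(A)=\infty$ if there is no such $k$). The
other is
$$\nu(A)=\sup\{w(a):a\in A_0,\ \|a\|\le1\},$$
where $w$ is the numerical radius. By an inequality of Haagerup and de la Harpe
\cite{HH} we have $\nu(A)\le\cos\frac{\pi}{k(A)+1}$.

In a recent study of Bohr's inequality it is asked whether equality holds for
every subdiagonal algebra, in particular in von Neumann algebras of type II
\cite[Question 6.6]{Bohr}. Equivalently, is $\nu(A)=1$ whenever $A_0$ is not
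nilpotent? That paper treats the case where the corners of finite trace are
finite dimensional, and checks the formula for analytic crossed products and for
the dyadic triangular subalgebra of the hyperfinite factor. The obstacle pointed
out there is that $A_0$ might consist of quasinilpotent elements without being
nilpotent. We show that this never happens, and that the answer to the question
is positive. Indeed if $A_0$ is not nilpotent then it contains a contraction
with $1$ in its spectrum. No trace, countability or maximality hypothesis is
needed.

The dichotomy also governs the Banach space structure of $A$. It is classical
that $H^\infty$ is not complemented in $L^\infty$ (see \cite{Rud} for the
averaging argument), and Kislyakov showed that no proper uniform algebra is
complemented in its $C(K)$ \cite{Kis}. Similarly the triangular operators are
not complemented in $B(\ell^2)$, since triangular truncation is unbounded
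\cite{KP}. We prove that among finite or semi-finite subdiagonal algebras the
only complemented ones are the obvious ones, namely the algebras of finite
nests. The others are not even isomorphic to quotients of $C^*$-algebras.

The proof divides according to whether the expectation has finite index. In
Section 2 we treat infinite index, by constructing peaking contractions in the
manner of Amar and Lederer \cite{AL}, Ueda \cite{U}, and Blecher and Labuschagne
\cite{BLpeak}. In Section 3 we show that finite index forces nilpotency. That
argument passes through the condition $A+A^*=M$, whose relation to finite nests
is studied in \cite{Nests}; we do not use the results of that paper. The main
theorem and the formula for $\nu(A)$ are in Section 4, and the Banach space
consequences for semi-finite algebras are in Section 5. In Section 6 we carry
the latter over to the $\sigma$-finite case. There our result is less complete:
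unless the diagonal is properly infinite we only rule out completely bounded
projections.

We now fix our notation. Throughout, $M\ne(0)$ is a von Neumann algebra on a
Hilbert space $\HH$, and $\E$ is a faithful normal conditional expectation from
$M$ onto a von Neumann subalgebra $D$. A {\em subdiagonal algebra} is a weak*
closed unital subalgebra $A$ of $M$ such that $A\cap A^*=D$, the map $\E$ is
multiplicative on $A$, and $A+A^*$ is weak* dense in $M$. It is {\em maximal} if
it lies in no larger subdiagonal algebra with respect to $\E$. The ideal
$A_0=A\cap\ker\E$ is often written $H^\infty_0$. Since $A+A^*=A_0+D+A_0^*$, a
positive normal functional $\omega$ annihilates $A_0$ if and only if
$\omega=\omega\circ\E$. If $e$ is a nonzero projection in $D$ then $eAe$ is a
subdiagonal algebra in $eMe$. We say that $A$ is {\em the algebra of a finite
nest} if there are projections $e_1,\dots,e_k\in M$ with sum $1$ such that
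$A=\sum_{i\ge j}e_iMe_j$.

We write $\Ind(\E)$ for the least $K\in[1,\infty]$ such that
$$\|x\|\le K\|\E(x)\|,\qquad x\in M_+ .$$
This is one of the usual forms of the Pimsner-Popa index \cite{PP}. Spectra are
computed in $M$. An element $h$ is {\em accretive} if $\re h\ge0$. In that case
$t+h$ is invertible in $M$ for all $t>0$. If also $h\in A$ then the inverse lies
in $A$, since this is so for large $t$ and the set of such $t$ is open and
closed in $(0,\infty)$. Thus the Cayley transform
$v=\kappa(h)=(h-1)(h+1)^{-1}$ lies in $A$, and $\E(v)=\kappa(\E(h))$. From
$1-v=2(h+1)^{-1}$ we obtain
\begin{equation}\label{cay}
1-v^*v=(1-v)^*(\re h)(1-v),
\end{equation}
so that $v$ is a contraction.

\section{Accretive majorants and peaking contractions}

The first lemma is our substitute for the conjugate function. For uniform
algebras, statements of this kind are a familiar consequence of the uniqueness
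of representing measures \cite[Chapter II]{Gam}. The Hilbert space step in the
proof is in the spirit of Hoffman and Rossi \cite{HR} (see also \cite{BFZ}).

\begin{lemma}\label{major}
Let $\varphi$ be a normal state on $M$ with $\varphi=\varphi\circ\E$, let
$g\in M_{\rm sa}$, and let $\epsilon>0$. Then there exists $h\in A$ such that
$\E(h)$ is selfadjoint, $\re h\ge g$, and $\varphi(\re h-g)<\epsilon$.
\end{lemma}

\begin{proof}
The condition on $\E(h)$ can be arranged at the end by subtracting
$i\im\E(h)$. For $x\in M_{\rm sa}$ put
$$\gamma(x)=\inf\{\varphi(\re h):h\in A,\ \re h\ge x\}.$$
Then $\gamma$ is sublinear and $\varphi(x)\le\gamma(x)\le\|x\|$. We must show
that $\gamma(g)=\varphi(g)$. By the Hahn-Banach theorem there is a real linear
$\rho\le\gamma$ with $\rho(g)=\gamma(g)$. It is positive, since $\gamma(x)\le0$
if $x\le0$. Testing on $\pm\re h$ shows that $\rho(\re h)=\varphi(\re h)$ for
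$h\in A$. So $\rho$ extends to a state on $M$ which agrees with $\varphi$ on
$A$.

The normal states are weak* dense in the states of $M$, and $A$ is the dual of
$M_*/A_\perp$. Hence $(\varphi|_A,\rho(g))$ lies in the weak closure in
$(M_*/A_\perp)\oplus{\mathbb C}$ of the convex set of pairs $(\psi|_A,\psi(g))$,
with $\psi$ a normal state. It therefore lies in the norm closure. Thus given
$0<\delta<1$ there are a normal state $\psi$ and a functional $\theta\in M_*$
with
$$|\psi(g)-\rho(g)|<\delta,\qquad\|\theta\|<\delta^2,\qquad
\psi+\theta=\varphi\ \text{ on }A.$$
In the standard representation of $M$ write
$\psi=\langle\,\cdot\,\eta,\eta\rangle$ and
$\theta=\langle\,\cdot\,\zeta_1,\zeta_2\rangle$, where
$\|\zeta_1\|,\|\zeta_2\|<\delta$. In the direct sum of two copies of that
representation set $\alpha=\eta\oplus\zeta_1$ and $\beta=\eta\oplus\zeta_2$, so
that $\langle a\alpha,\beta\rangle=\varphi(a)$ for $a\in A$.

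Let $\xi$ be the orthogonal projection of $\beta$ onto $\overline{A\alpha}$. For
$a\in A_0$ we have $\langle a\alpha,\xi\rangle=\varphi(a)=0$. Also
$A_0\xi\subset\overline{A_0\alpha}$, because $A_0$ is an ideal of $A$. Hence
$\omega=\langle\,\cdot\,\xi,\xi\rangle$ annihilates $A_0$, and so
$\omega=\omega\circ\E$. Since $\alpha\in A\alpha$ we have
$\|\xi-\alpha\|\le\|\beta-\alpha\|<2\delta$. Thus
$\|\xi-(\eta\oplus0)\|<3\delta$, and
$\|\omega-\psi\|\le3\delta(2+3\delta)\le15\delta$. It follows that
$$|\psi(g)-\psi(\E(g))|\le30\,\delta\|g\|.$$
Finally $\E(g)\in A$, so $\psi(\E(g))$ is within $\delta^2\|g\|$ of
$\varphi(\E(g))=\varphi(g)$. Letting $\delta\to0$ we get
$\gamma(g)=\rho(g)=\varphi(g)$.
\end{proof}

Next we take a weak* limit of resolvents of accretive elements, and retain a
weighted norm estimate in the limit. This device is due to Blecher and
Labuschagne \cite[Section 4]{BLpeak}, who use it for maximal subdiagonal
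algebras in $\sigma$-finite von Neumann algebras. For us it is important to keep
exact control of the diagonal of the limit.

\begin{proposition}\label{peak}
Let $g_1\le g_2\le\cdots$ be elements of $M_+$ with $\E(g_n)\le1$ for all $n$.
Then there exists $v\in A_0$ such that
$$v^*v+(1-v)^*g_n(1-v)\le1,\qquad n\in{\mathbb N}.$$
\end{proposition}

\begin{proof}
For $g\in M_+$ let $C(g)$ be the set of $v\in A$ such that
$$\|v\xi\|^2+\|g^{1/2}(1-v)\xi\|^2\le\|\xi\|^2,\qquad\xi\in\HH.$$
This set is weak* compact, by the weak lower semicontinuity of the norm of
$\HH$, and it decreases as $g$ increases. So it is enough to show that $C(g)$
meets $A_0$ whenever $\E(g)\le1$. Replacing $g$ by $g+1-\E(g)$ we may assume
that $\E(g)=1$.

Let $\lambda=(F,m)$, where $F$ is a finite nonempty set of normal states on $D$
and $m\in{\mathbb N}$. Apply Lemma \ref{major} to the average of the states
$\omega\circ\E$ for $\omega\in F$, with $\epsilon=(m|F|)^{-1}$. We obtain
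$h_\lambda\in A$ with $\re h_\lambda\ge g$, such that $d_\lambda=\E(h_\lambda)$
satisfies $d_\lambda\ge1$ and $\omega(d_\lambda-1)<1/m$ for $\omega\in F$. By
\eqref{cay}, $v_\lambda=\kappa(h_\lambda)$ lies in $C(g)$. Moreover
$$0\le\E(v_\lambda)=(d_\lambda-1)(d_\lambda+1)^{-1}\le d_\lambda-1,$$
so that $\E(v_\lambda)\to0$ weak* as $\lambda$ increases. Any weak* cluster
point of $(v_\lambda)$ therefore lies in $C(g)\cap A_0$.
\end{proof}

\begin{corollary}\label{infind}
If $\Ind(\E)=\infty$ then $A_0$ contains a contraction with $1$ in its spectrum.
\end{corollary}

\begin{proof}
Choose $x_n\in M_+$ with $\|x_n\|\ge n$ and $\|\E(x_n)\|\le2^{-n}$, and apply
Proposition \ref{peak} to $g_n=x_1+\cdots+x_n$. If $1-v$ were invertible we
would have $n\le\|g_n\|\le\|(1-v)^{-1}\|^2$ for every $n$.
\end{proof}

\section{Expectations of finite index}

In this section we suppose that $K=\Ind(\E)$ is finite. We write $A^{-1}$ for
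the group of invertible elements of the algebra $A$.

\begin{lemma}\label{fact}
We have $M=A+A^*$, and every positive invertible element of $M$ equals $c^*c$
for some $c\in A^{-1}$.
\end{lemma}

\begin{proof}
Let $x=a+d+b^*$ with $a,b\in A_0$ and $d\in D$. Then
$\E(x^*x)=\E(a^*a)+d^*d+\E(bb^*)$, and so
$$\|a\|^2\le K\|\E(a^*a)\|\le K\|x\|^2 .$$
Considering $x^*$ gives the same bound for $b$, and $\|d\|\le\|x\|$. Thus
$\Ball(A+A^*)$ is the intersection of $\Ball(M)$ with the weak* compact set
$$K^{1/2}\Ball(A_0)+\Ball(D)+K^{1/2}\Ball(A_0^*).$$
By the Krein-Smulian theorem $A+A^*$ is weak* closed, hence equals $M$.

A selfadjoint $x$ may now be written uniquely as $a+d+a^*$. The formula
$L(x)=a+d/2$ defines a bounded real linear map $L:M_{\rm sa}\to A$ with
$L(x)+L(x)^*=x$. The map $x\mapsto(1+L(x))^*(1+L(x))$ on $M_{\rm sa}$ has the
identity as its derivative at $0$. By the inverse function theorem there is
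$\delta>0$ such that the set ${\mathcal P}=\{c^*c:c\in A^{-1}\}$ contains every
selfadjoint element within $\delta$ of $1$.

Let $y$ be positive and invertible, and let $c\in A^{-1}$ satisfy
$\|y-c^*c\|\,\|(c^*c)^{-1}\|<\delta$. Then $(c^{-1})^*yc^{-1}\in{\mathcal P}$,
and so $y\in{\mathcal P}$. This shows that ${\mathcal P}$ is both open and
closed in the convex set of positive invertible elements, so it is all of that
set.
\end{proof}

Factorization allows Rota's similarity construction \cite{Rota} to be carried
out inside $A$. We push that construction to its critical parameter.

\begin{lemma}\label{rota}
Suppose that $a\in A_0$ and $a^n\ne0$, where $n\ge1$. Then
$$\sup\{\|v^n\|:v\in\Ball(A_0)\}=1.$$
\end{lemma}

\begin{proof}
Let $r$ be the spectral radius of $a$. For $t>0$ with $tr<1$ the series
$y_t=\sum_{i\ge0}t^{2i}a^{*i}a^i$ converges in norm, and $y_t\ge1$. Write
$y_t=c^*c$ with $c\in A^{-1}$, and put $v=t\,cac^{-1}\in A_0$. For $\xi\in\HH$
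and $j\ge0$ we have
\begin{equation}\label{tail}
\|v^jc\xi\|^2=\sum_{i\ge j}t^{2i}\|a^i\xi\|^2 .
\end{equation}
In particular $\|vc\xi\|^2=\|c\xi\|^2-\|\xi\|^2$, so that
$\|v\|^2\le1-\|y_t\|^{-1}$. Since $v$ has spectral radius $tr$, this gives the
first of the inequalities
\begin{equation}\label{big}
\|y_t\|\ge(1-t^2r^2)^{-1},\qquad\|y_t\|\ge t^{2n}\|a^n\|^2,
\end{equation}
the second being obvious. Put $s_t=\sum_{i<n}t^{2i}\|a\|^{2i}$. Applying
\eqref{tail} with $j=n$ to unit vectors $\xi$ for which $\|c\xi\|^2$ approaches
$\|y_t\|$, we see that
$$\|v^n\|^2\ge1-s_t/\|y_t\| .$$
If $r>0$ let $t\nearrow1/r$, and if $r=0$ let $t\to\infty$. In either case
$s_t/\|y_t\|\to0$ by \eqref{big}.
\end{proof}

\begin{proposition}\label{finind}
If $\Ind(\E)<\infty$ then $A_0$ is nilpotent.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{decay}
(n+1)\|v^n\|^2\le K,\qquad v\in\Ball(A_0),\ n\in{\mathbb N}.
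\end{equation}
For $|\zeta|=1$ and $0<t<1$ the Poisson kernel
$$x_\zeta=\re\big[(1+t\zeta v)(1-t\zeta v)^{-1}\big]
=1+2\re\sum_{m\ge1}t^m\zeta^mv^m$$
is positive and has $\E(x_\zeta)=1$. Hence $\|x_\zeta\|\le K$. Let $\xi$ be a
unit vector and put $\eta_\zeta=\sum_{j=0}^n\zeta^jv^j\xi$. For $m\ge0$, the
mean over the circle of $\langle\zeta^mv^m\eta_\zeta,\eta_\zeta\rangle$ is
$\sum_{j=m}^n\|v^j\xi\|^2$. This is zero if $m>n$, is at least
$(n+1-m)\|v^n\xi\|^2$ if $m\le n$, and is at most $n+1$. So on averaging the
inequality $\langle x_\zeta\eta_\zeta,\eta_\zeta\rangle\le K\|\eta_\zeta\|^2$ we
obtain
$$\|v^n\xi\|^2\Big(n+1+2\sum_{m=1}^nt^m(n+1-m)\Big)\le K(n+1).$$
The expression in parentheses tends to $(n+1)^2$ as $t\to1$, which proves
\eqref{decay}.

Fix $n\ge K$. By \eqref{decay} and Lemma \ref{rota} we have $a^n=0$ for every
$a\in A_0$. The Nagata-Higman theorem \cite{Hig} states that an associative
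algebra over a field of characteristic zero which satisfies the identity $a^n=0$
is nilpotent.
\end{proof}

\section{The dichotomy for general $M$}

\begin{theorem}\label{main}
Let $A$ be a subdiagonal algebra in a von Neumann algebra $M$. Then
$k(A)=\Ind(\E)$, and exactly one of the following holds.
\begin{enumerate}
\item $k(A)<\infty$, and $A$ is the algebra of a finite nest.
\item $k(A)=\infty$, and $A_0$ contains a contraction with $1$ in its spectrum.
\end{enumerate}
In both cases
$$\nu(A)=\cos\frac{\pi}{k(A)+1}$$
(read as $1$ in the second case), and the supremum defining $\nu(A)$ is
attained.
\end{theorem}

It remains to describe the nilpotent case, which is elementary. We include the
details for completeness.

\begin{lemma}\label{nest}
The ideal $A_0$ is nilpotent if and only if $A$ is the algebra of a finite nest.
If $k=k(A)<\infty$ then there are projections $e_1,\dots,e_k\in D$ with sum $1$
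such that
$$\E(x)=\sum_je_jxe_j\quad(x\in M),\qquad A_0=\sum_{i>j}e_iMe_j .$$
Moreover there are nonzero partial isometries $u_1,\dots,u_k\in M$ with a common
initial projection, such that $u_ju_j^*\le e_j$.
\end{lemma}

\begin{proof}
If $A=\sum_{i\ge j}e_iMe_j$ then the $e_j$ are central projections of
$D=\sum_je_jMe_j$. So $\E$ vanishes on $e_iMe_j$ for $i\ne j$, and
$A_0=\sum_{i>j}e_iMe_j$ is nilpotent.

Conversely suppose that $k=k(A)<\infty$. If $k=1$ then $M=D$ and there is
nothing to prove, so let $k\ge2$. Put $q_0=1$, and let $q_j\in M$ be the
supremum of the range projections of all products of $j$ elements of $A_0$.
These projections decrease, and $q_k=0$. Their ranges are invariant under $D$,
so they commute with $D$. Put $e_j=q_{j-1}-q_j$. Since
$A_0q_{j-1}\HH\subset q_j\HH$, we have $e_iA_0e_j=(0)$ for $i\le j$. Hence the
normal map $x\mapsto\sum_je_jxe_j$ agrees with $\E$ on $A+A^*$, and therefore on
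$M$. In particular $e_j\in D$. For $i>j$ we have
$e_i(A+A^*)e_j=e_iA_0e_j\subset A_0$, and so $e_iMe_j\subset A_0$ by weak*
density. This gives the formula for $A_0$, and $A=\sum_{i\ge j}e_iMe_j$.

Some product of $k-1$ elements of $A_0$ is nonzero, so there are
$x_j\in e_{j+1}Me_j$ with $x_{k-1}\cdots x_1\ne0$. Let $p\le e_1$ be the right
support of this product. Each $x_j\cdots x_1$ is injective on $p\HH$. We may
therefore take $u_1=p$, and take $u_{j+1}$ to be the partial isometry in the
polar decomposition of $x_j\cdots x_1p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $k(A)=\infty$. Then $\Ind(\E)=\infty$ by Proposition \ref{finind},
and Corollary \ref{infind} supplies $v\in\Ball(A_0)$ with $1$ in its spectrum.
The numerical radius dominates the spectral radius, so $\nu(A)=w(v)=1$.

Suppose that $k=k(A)<\infty$, and take $e_j$ and $u_j$ from Lemma \ref{nest}.
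With $u=\sum_j\exp(2\pi ij/k)\,e_j$ we have
$\E(x)=\frac1k\sum_{l=0}^{k-1}u^lxu^{-l}\ge x/k$ for $x\in M_+$. On the other
hand $\frac1k\sum_{i,j}u_iu_j^*$ is a nonzero projection whose expectation has
norm $1/k$. Hence $\Ind(\E)=k$.

Let $S_k$ be the nilpotent Jordan block of size $k$, for which
$w(S_k)=\cos\frac{\pi}{k+1}$. The contraction $\sum_{j<k}u_{j+1}u_j^*$ lies in
$A_0$, and is unitarily equivalent to the direct sum of a multiple of $S_k$ and
a zero operator. So its numerical radius is $w(S_k)$. Conversely if
$a\in\Ball(A_0)$ then $a^k=0$. As in \cite{HH}, the isometry
$\xi\mapsto((1-a^*a)^{1/2}a^j\xi)_{j=0}^{k-1}$ exhibits $a$ as the restriction
of a multiple of $S_k$ to an invariant subspace. Thus $w(a)\le w(S_k)$.
\end{proof}

\begin{corollary}\label{quasi}
For a subdiagonal algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A_0$ is nilpotent.
\item $A_0$ is contained in the Jacobson radical of $A$.
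\item Every element of $A_0$ is quasinilpotent.
\item $\nu(A)<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) hold for an ideal in
any Banach algebra. The rest is contained in Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof also gives the sharp form of von Neumann's inequality in $A_0$. For a
polynomial $f$, the supremum of $\|f(a)\|$ over $a\in\Ball(A_0)$ equals
$\|f(S_k)\|$ if $k=k(A)<\infty$. If $k(A)=\infty$ it equals
$\sup_{|\zeta|=1}|f(\zeta)|$, since $f(\zeta)$ lies in the spectrum of
$f(\zeta v)$ for the contraction $v$ in Theorem \ref{main} (2).
\end{remark}

\section{Consequences of the dichotomy for semi-finite $M$}

In this section $M$ has a faithful normal semi-finite trace $\tau$ with
$\tau\circ\E=\tau$. We then call $A$ a {\em semi-finite subdiagonal algebra}.
This includes Arveson's finite subdiagonal algebras. Let $\U$ be a free
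ultrafilter on ${\mathbb N}$, and write $X_\U$ for the ultrapower of a Banach
space $X$.

\begin{theorem}\label{hinf}
Let $A$ be a semi-finite subdiagonal algebra which is not the algebra of a
finite nest. Then there are linear contractions $J:H^\infty\to A_\U$ and
$R:A_\U\to H^\infty$ such that $RJ$ is the identity on $H^\infty$.
\end{theorem}

On the disk, the Cayley transform of the Herglotz integral of a singular measure
is an inner function. We first prove an approximate version of this.

\begin{lemma}\label{inner}
Let $A$ be as in Theorem \ref{hinf}, and let $\epsilon>0$. Then there are a
projection $e\in D$ with $0<\tau(e)<\infty$, and a contraction $v\in eA_0e$,
such that $\tau(e-v^*v)\le6\epsilon\,\tau(e)$.
\end{lemma}

\begin{proof}
By Theorem \ref{main} there is $x\in M_+$ with $\|x\|=1$ and
$\|\E(x)\|\le\epsilon/2$. Let $p$ be a nonzero projection of finite trace under
the spectral projection of $x$ for $[\frac12,1]$. Then $p\le2x$, so $d=\E(p)$
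satisfies $d\le\epsilon$, and $\tau(d)=\tau(p)$. Let $e\in D$ be the spectral
projection of $d$ for $[\delta,\infty)$, with $\delta>0$ so small that
$\tau(de)\ge\tau(p)/2$. Then $\tau(e)\le\tau(d)/\delta<\infty$, and
$$\tau(p)\le2\tau(de)\le2\epsilon\,\tau(e).$$
Let $c$ be the inverse of $(de)^{1/2}$ in $eDe$ and put $g=cpc$, so that
$\E(g)=e$.

We now work in $eMe$, with its tracial state $\varphi=\tau(\cdot)/\tau(e)$. By
Lemma \ref{major} there is $h\in eAe$ with $\re h=g+s$, where $s\ge0$ and
$\varphi(s)<\epsilon$, and with $\E(h)=e+\E(s)$. Let $b=\E(h)^{-1/2}$, a
contraction in $eDe$. Then $bhb$ is accretive and has expectation $e$, so that
$v=\kappa(bhb)$ is a contraction in $eA_0e$. Setting $y=b(e-v)$, we have by
\eqref{cay} that
$$e-v^*v=y^*gy+y^*sy .$$
The first term is a positive contraction whose support is equivalent to a
subprojection of $p$. Its trace is therefore at most
$\tau(p)\le2\epsilon\,\tau(e)$. Since $\|y\|\le2$, the trace of the second term
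is at most $4\tau(s)\le4\epsilon\,\tau(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hinf}]
Fix $m\ge2$, and put $t=1-1/m$. By Lemma \ref{inner} we may choose $e$ and $v$
so that $\varphi(e-v^*v)\le1/m$, where $\varphi=\tau(\cdot)/\tau(e)$ on $eMe$.
Define $J_m:H^\infty\to eAe\subset A$ by $J_m(f)=f(tv)$, the functional calculus
being computed in $eAe$. This map is contractive by von Neumann's inequality.

For $|z|<1$ let $P_z=e+\sum_{n\ge1}(\bar z^nv^n+z^nv^{*n})$. Then $P_z\ge0$ and
$\varphi(P_z)=1$. Since $\varphi$ annihilates $eA_0e$, for $x\in A$ we have
$$\varphi(exe\,P_z)=\sum_{n\ge0}\varphi(exe\,v^{*n})\,z^n .$$
Call this analytic function $R_m(x)$. Its modulus is at most $\|x\|$, because
$\varphi$ is tracial. Thus $R_m:A\to H^\infty$ is a contraction.

We estimate the Taylor coefficients of $R_mJ_m(f)$. From
$e-v^{*j}v^j=\sum_{i<j}v^{*i}(e-v^*v)v^i$ we get
$\varphi(e-v^jv^{*j})=\varphi(e-v^{*j}v^j)\le j/m$. Hence
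\begin{equation}\label{almost}
|\varphi(y\,v^jv^{*j})-\varphi(y)|\le\frac jm\,\|y\|,\qquad y\in eMe .
\end{equation}
Fix $n\ge0$ and write $f(z)=\sum_{j<n}c_jz^j+z^nf_n(z)$, where $f_n\in H^\infty$
and $f_n(0)=c_n$ is the $n$th coefficient of $f$. The $n$th coefficient of
$R_mJ_m(f)$ is
$$\varphi(f(tv)v^{*n})=\sum_{j<n}c_jt^j\,\varphi(v^{*(n-j)}\,v^jv^{*j})
+t^n\varphi(f_n(tv)\,v^nv^{*n}).$$
Now $\varphi(v^{*(n-j)})=0$ for $j<n$, and $\varphi(f_n(tv))=c_n$. So by
\eqref{almost} this coefficient tends to $c_n$ as $m\to\infty$.

Finally put $J(f)=(J_m(f))_m$, and let $R((x_m)_m)$ be the weak* limit along
$\U$ of $R_m(x_m)$. These are contractions, and $RJ(f)$ has the same Taylor
coefficients as $f$.
\end{proof}

\begin{corollary}[Newman-Rudin type theorem]\label{compl}
For a semi-finite subdiagonal algebra $A$ in $M$ the following are equivalent:
\begin{enumerate}
\item $A$ is the algebra of a finite nest.
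\item There is a bounded linear projection from $M$ onto $A$.
\item There is a bounded linear surjection from some $C^*$-algebra onto $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) $\Rightarrow$ (2) use $x\mapsto\sum_{i\ge j}e_ixe_j$. That (2)
$\Rightarrow$ (3) is trivial.

Suppose that (3) holds and (1) fails. By the open mapping theorem, a bounded
surjection of a $C^*$-algebra $B$ onto $A$ induces one of the $C^*$-algebra
$B_\U$ onto $A_\U$. Composing with $R$ we obtain a bounded surjection
$Q:B_\U\to H^\infty$. It is known that no such surjection exists, for the
following reason. Let $T:H^\infty\to\ell^2$ be the map
$f\mapsto(\hat f(2^n))_n$. By Paley's inequality $\|Tf\|\le C\|f\|_{L^1}$, so
$T$ is absolutely summing. It is not compact, since it takes the functions
$z^{2^n}$ to an orthonormal sequence. Hence $TQ$ is absolutely summing and not
compact. But by a theorem of Randrianantoanina \cite{Ran}, every absolutely
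summing operator from a $C^*$-algebra into a Hilbert space is compact.
\end{proof}

\section{The case of $\sigma$-finite von Neumann algebras}

Theorem \ref{main} holds for every von Neumann algebra, but the trace was used
in an essential way in Section 5. We end by recording what the crossed product
gives when there is no trace.

\begin{theorem}\label{sigma}
Let $A$ be a maximal subdiagonal algebra in a $\sigma$-finite von Neumann
algebra $M$. Then there is a completely bounded projection from $M$ onto $A$ if
and only if $A$ is the algebra of a finite nest. If $D$ is properly infinite
then the three conditions in Corollary \ref{compl} are equivalent.
\end{theorem}

\begin{proof}
The projection given above for a finite nest is completely bounded. So suppose
that $A$ is not the algebra of a finite nest; that is, $A_0$ is not nilpotent.
Let $\varphi$ be a faithful normal state on $M$ with $\varphi=\varphi\circ\E$,
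and let $(\sigma_t)$ be its modular group. Then $\E$ commutes with $\sigma_t$,
and $\sigma_t(A)=A$ by maximality \cite[Theorem 2.4]{JOS}.

View $M_1=M\bar\otimes B(L^2(\Rdb))$ as an algebra of infinite matrices over
$M$. Let $A_1$ be the weak* closed subalgebra of matrices with entries in $A$.
The faithful normal conditional expectation $\E_1=\E\otimes{\rm id}$ is
multiplicative on $A_1$, and has range $A_1\cap A_1^*$. The crossed product
$N=M\rtimes_\sigma\Rdb$ is generated by the usual copy $\pi(M)$ of $M$ and the
translations $\lambda_t$. It is the fixed point algebra in $M_1$ of the flow
$\beta_t=\sigma_{-t}\otimes{\rm Ad}\,\lambda_t$ (see \cite[Section X.1]{Tak}).
This flow preserves $A_1$ and commutes with $\E_1$. Thus $\E_1$ restricts to a
conditional expectation on $N$. It preserves the canonical trace of $N$, since
it preserves the dual weight of $\varphi$ and fixes each $\lambda_t$ (see e.g.\
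\cite[Section 4]{HJX}).

Put $B=A_1\cap N$. This algebra contains $\pi(A)$ and all the $\lambda_t$, so
that $B+B^*$ is weak* dense in $N$. Hence $B$ is a semi-finite subdiagonal
algebra in $N$. The ideal $B_0$ contains $\pi(A_0)$, and so is not nilpotent. By
Lemma \ref{nest} and Corollary \ref{compl}, there is no bounded surjection from
a $C^*$-algebra onto $B$. Averaging $(\beta_t)$ with respect to an invariant
mean on $\Rdb$ gives a contractive projection from $A_1$ onto $B$. Therefore
there is no bounded surjection from a $C^*$-algebra onto $A_1$.

A completely bounded projection from $M$ onto $A$, applied entrywise, would be a
bounded projection from $M_1$ onto $A_1$. This proves the first assertion. If
$D$ is properly infinite then it contains a sequence of isometries $(w_i)$ with
$\sum_iw_iw_i^*=1$, and $x\mapsto[w_i^*xw_j]$ is an isometry of $A$ onto $A_1$.
This proves the second.
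\end{proof}

\begin{remark}
We do not know if Corollary \ref{compl} holds for every subdiagonal algebra. A
typical case not covered above is that of bounded projections when $M$ is of
type III and $D$ is finite.
\end{remark}

\end{document}
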